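# Integrable billiards with a small superconducting contact are gapless

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variational principle for the Bogoliubov–de Gennes equation is used to prove that an integrable billiard with a small many-mode superconducting contact has no excitation gap, even where diffraction invalidates the Bohr–Sommerfeld approximation. Above the energy $\hbar^2/mW^2$, with $W$ the width of the contact, the number of excitations grows at least quadratically, as for a linear density of states. For Poisson level statistics the exact exponent is obtained. The density of states vanishes as $E$ or as $E^{3/2}$, depending on whether the eigenfunctions at the contact are running or standing waves.

---

The classical dynamics of a billiard normally shows up in the correlations of its energy levels, and not in their mean density [1,2]. Melsen, Brouwer, Frahm, and Beenakker [3] found that a superconducting contact changes this. For a chaotic billiard, random-matrix theory gave a gap of the order of the Thouless energy $E_{\rm T}$. For a rectangle, a numerical calculation gave an approximately linear density of states $\rho(E)$. They argued from the Bohr–Sommerfeld approximation that integrable billiards are generically gapless, and left a rigorous general theory as an open problem.

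The chaotic gap has since been derived from classical trajectories [4], and it is known to require a dwell time longer than the Ehrenfest time [5–7]. The integrable case has also been studied in detail [8–11]. The results include a logarithmic correction for the rectangle [10], but to our knowledge they all rest on Bohr–Sommerfeld quantization or on numerics. That approximation cannot decide whether there is a gap, because it neglects diffraction and misses the chaotic gap as well. Integrability by itself is not enough either, since a rectangular geometry with a wide contact can have a gap [12].

Here we give a rigorous theory for a small contact. Let $\nu(E)=\int_0^E\rho\,dE'$ count the excitations of a billiard of area $L^2$, with a contact of width $W$ and $N=k_{\rm F}W/\pi$ modes. Let $b$ be the number of waves that make up an eigenfunction at the contact. We prove that for every sufficiently small fixed $E/E_{\rm T}$,

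$$
\liminf\frac{\langle\nu(E)\rangle}{N}\ge c\left(\frac{E}{E_{\rm T}}\right)^{p},\qquad p=\max(b+\tfrac32,\,2b-1),\tag{1}
$$

in any limit with $W/L\to0$ and $N^2/k_{\rm F}L\to\infty$. The average is over the Fermi energy only, and nothing is assumed about level statistics. A finite number of excitations per mode thus lies below any fraction of $E_{\rm T}$. Above the diffraction energy $E_W=\hbar^2/mW^2$ we prove more:

$$
\langle\nu(E)\rangle\ge cN(E/E_{\rm T})^2,\qquad E_W\le E\le x_0E_{\rm T},\quad W\le w_0L.\tag{2}
$$

The positive constants $c,x_0,w_0$ do not depend on $k_{\rm F}$, $W$, or $E$. Finally we treat the Poisson ensemble, the integrable counterpart of the Gaussian ensemble of Ref. [3]. For $b=1,2$, any $\epsilon>0$, and small $E/E_{\rm T}$, we find

$$
c\,(E/E_{\rm T})^{(b+3)/2}\le\langle\nu(E)\rangle/N\le C_\epsilon\,(E/E_{\rm T})^{(b+3)/2-\epsilon},\tag{3}
$$

uniformly in $N$. For $b=2$ this corresponds to $\rho\propto E^{3/2}$, in place of the linear law of the Bohr–Sommerfeld approximation.

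The system is described, in zero magnetic field, by

$$
\mathcal H=\begin{pmatrix}H_0&B^\dagger B\\ B^\dagger B&-H_0\end{pmatrix},\qquad H_0=\frac{-\nabla^2-k_{\rm F}^2}{2k_{\rm F}}.\tag{4}
$$

Lengths are in units of $L$ and energies in units of $\hbar v_{\rm F}/L$, so that $E_{\rm T}=W/2\pi$. In Eqs. (1) and (2) we average over $K\le k_{\rm F}\le2K$ at fixed $W$ and $E/E_{\rm T}$, and evaluate $N=KW/\pi$ and $E_W=1/KW^2$ at the lower end. The contact is centered at $\mathbf r_0$. Of the bounded operator $B$ we require only

$$
\|B\psi\|^2\le gW\sup_{\rm contact}|\psi|^2,\tag{5}
$$

with a fixed constant $g$. One example is a pair potential $0\le\Delta(\mathbf r)\le g/W$ on a patch of diameter $W$. Then $B=\sqrt\Delta$, and Eq. (4) is the microscopic Bogoliubov–de Gennes Hamiltonian. For a contact in the wall, $\psi$ on the right of Eq. (5) is replaced by $\partial_\perp\psi/k_{\rm F}$. This covers the effective Hamiltonian of Refs. [3,7], with $H_0$ truncated at high energy and $B$ the overlap of $\partial_\perp\psi$ with the modes of a lead. The weights of the modes must be bounded, so we do not treat their divergence at a mode threshold.

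By integrable we mean that some open cone of the action plane obeys torus quantization. For $\mathbf I=\mathbf n+\boldsymbol\mu$ in this cone, with $\mathbf n\in\mathbb Z^2$ and fixed $\boldsymbol\mu$, there are orthonormal eigenfunctions $\psi_{\mathbf n}$ with wave numbers $k_{\mathbf n}$ such that

$$
k_{\mathbf n}=h(\mathbf I)+O(|\mathbf I|^{-1}),\qquad
\psi_{\mathbf n}(\mathbf r)=\sum_{\alpha=1}^b a_\alpha(\mathbf I,\mathbf r)e^{iS_\alpha(\mathbf I,\mathbf r)}+O(|\mathbf I|^{-1})\tag{6}
$$

near $\mathbf r_0$. (At a wall the second formula refers to $\partial_\perp\psi_{\mathbf n}/k_{\mathbf n}$.) The functions $h>0$, $S_\alpha$, $a_\alpha$ are smooth and homogeneous in $\mathbf I$, of degrees $1,1,0$. The curve $h=1$ has nonzero curvature. Nothing is assumed outside the cone.

For a rectangle Eq. (6) is exact, with $b=2$ at a wall and $b=4$ inside. For a disc of radius $a$ it is the Debye expansion of the Bessel function, with $b=1$ at the wall and $b\le2$ inside. There $\pi I_2=(h^2a^2-I_1^2)^{1/2}-I_1\arccos(I_1/ha)$, so $d^2I_2/dI_1^2\ne0$ at fixed $h$.

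Our method is variational. A rotation in electron–hole space brings $\mathcal H$ to the familiar off-diagonal form [13], with blocks

$$
H=H_0-iB^\dagger B
$$

and $H^\dagger$. The excitation energies are therefore the singular values of $H$. Let $P$ project onto $H^\dagger H\le E^2$ and let $Q=1-P$, so that $\nu(E)={\rm Tr}\,P$. For any state $u$ in the domain of $H_0$ and any vector $f$,

$$
\|Qu\|\le\frac{\|H_0u-B^\dagger f\|}{E}+\frac{\|Bu\|+\|f\|}{\sqrt E}.\tag{7}
$$

This is a counting version of the resolvent test of control theory [14]. To prove it, take $z=H(H^\dagger H)^{-1}Qu$. Then $H^\dagger z=Qu$ and $\|z\|\le\|Qu\|/E$. Hence $\|Bz\|^2={\rm Im}\langle z|H^\dagger z\rangle\le\|Qu\|^2/E$. Eq. (7) follows on applying the Cauchy–Schwarz inequality to

$$
\|Qu\|^2=\langle z|Hu\rangle=\langle z|H_0u-B^\dagger f\rangle+\langle Bz|f-iBu\rangle .
$$

Call a unit vector *dark* if $\|Qu\|\le\frac12$. Given $\mathcal M$ dark vectors $u_i$, put $G=\sum_i|u_i\rangle\langle u_i|$. Then $\mathcal M/2\le{\rm Tr}\,PG\le(\nu\,{\rm Tr}\,G^2)^{1/2}$. After averaging, a second use of Cauchy–Schwarz gives

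$$
\langle\nu\rangle\ge\frac{\langle\mathcal M\rangle^2}{4\big\langle\sum_{i,j}|\langle u_i|u_j\rangle|^2\big\rangle}.\tag{8}
$$

We build dark vectors near the tori of periodic orbits, which are also responsible for long classical dwell times [15] and for the concentration of waves in integrable systems [16]. Make the cone narrow and write $\mathbf I=h\boldsymbol\gamma(\vartheta)$, where $\boldsymbol\gamma$ parametrizes the curve $h=1$. A primitive lattice vector $\mathbf v$ is called *resonant* if it points along $\boldsymbol\gamma'(\vartheta_{\mathbf v})$ for some $\vartheta_{\mathbf v}$ in the middle third of the range of $\vartheta$.

Because of the curvature, these are the primitive vectors of an open sector. For large $V$, of order $V^2$ of them have $V/2\le|\mathbf v|\le V$. Moreover,

$$
\mathbf v\cdot\nabla h=O(|\mathbf v|\,|\vartheta-\vartheta_{\mathbf v}|),\qquad
|\vartheta_{\mathbf v}-\vartheta_{\mathbf w}|\ge \frac{c}{|\mathbf v||\mathbf w|}\quad(\mathbf v\neq\mathbf w).\tag{9}
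$$

The second relation holds because $\det(\mathbf v,\mathbf w)$ is a nonzero integer. We abbreviate $\boldsymbol\theta_\alpha=\nabla_{\mathbf I}S_\alpha(\boldsymbol\gamma(\vartheta_{\mathbf v}),\mathbf r_0)$ and $x=E/W$. By homogeneity, the $j$-th derivatives of $h$ and $S_\alpha$ with respect to $\mathbf I$ are $O(K^{1-j})$. A small constant $\kappa$ will be fixed independently of $x,W,K$. The error estimates below are uniform in $\kappa$, while the constants in the counts of states may depend on it.

We begin with Eq. (2), for which the dark vectors are chains of levels. Put $V=\kappa/W$ and $J=x^{-1/2}$. The condition $E\ge E_W$ gives

$$
V^2/K\le\kappa^2E,\qquad 1/K\le W^2E,\qquad JV/K\le\sqrt x\,W^2.\tag{10}
$$

Take a resonant $\mathbf v$ with $V/2\le|\mathbf v|\le V$. The $b$ phases $\mathbf v\cdot\boldsymbol\theta_\alpha$ leave free an arc of length $2\pi/b$ on the unit circle. Let $F(t)=\sum_jF_je^{ijt}$ be a translate of one fixed smooth bump function, supported in the middle half of that arc. The moduli $|F_j|$ are independent of $\mathbf v$ and decay faster than any power. For each $\mathbf n$ with $|\vartheta-\vartheta_{\mathbf v}|\le xW^2$ and $|h-k_{\rm F}|\le\kappa E$, define the unit vector

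$$
u\propto\sum_{|j|\le J}F_j\,\psi_{\mathbf n+j\mathbf v}.\tag{11}
$$

By Eqs. (6), (9), and (10), $k_{\mathbf n+j\mathbf v}-k_{\rm F}=O\big((1+j^2)\kappa E\big)$ for small $W$. Therefore $\|H_0u\|=O(\kappa E)$. Expanding $S_\alpha(\mathbf I+j\mathbf v,\mathbf r)$ to first order in $j\mathbf v$, we find on the contact

$$
u\propto\sum_\alpha a_\alpha e^{iS_\alpha}F(\mathbf v\cdot\nabla_{\mathbf I}S_\alpha)+O(x).
$$

The argument of $F$ differs from $\mathbf v\cdot\boldsymbol\theta_\alpha$ by $O(VW)=O(\kappa)$, so $F$ vanishes there. Eq. (5) then gives $\|Bu\|^2=O(xE)$. By Eq. (7) with $f=0$, the vector $u$ is dark once $\kappa$ and $x$ are small.

A chain stays within an angle $O(\sqrt xW^2)$ of $\vartheta_{\mathbf v}$, whereas different $\vartheta_{\mathbf v}$ are at least $cW^2/\kappa^2$ apart. Chains with different $\mathbf v$ are thus orthogonal. For equal $\mathbf v$, the squared overlaps of one chain with all chains add up to at most $C(\sum_j|F_j|)^2$. So Eq. (8) gives $\langle\nu\rangle\ge c\langle\mathcal M\rangle$.

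For each $\mathbf v$, the allowed $\mathbf n$ fill a sector of length $\simeq K$ and width $\simeq KxW^2\ge1/W\gg1$. They can therefore be counted by area. Each is used for a fraction $\simeq E/K$ of the Fermi wave numbers. Hence

$$
\langle\mathcal M\rangle\simeq V^2\cdot K^2xW^2\cdot E/K\simeq Nx^2,
$$

which proves Eq. (2).

Below $E_W$ a long chain no longer fits into the energy window, because the Fermi curve bends away from it. A pair of levels still fits, and two nearly degenerate levels can cancel each other at the contact, as in the mechanism of Friedrich and Wintgen [17]. To obtain Eq. (1) we must show that such pairs involve a finite fraction of all levels.

Fix $x$, and now put $V=\kappa\sqrt x/W$ and $\beta=\sqrt xW^2$. In the limit $W\to0$, $KW^2\to\infty$ of Eq. (1),

$$
1\ll V\ll K,\qquad \frac1K\ll\beta,\qquad \frac{V^2}{K^2}\ll\beta,\qquad \beta V=\kappa E,\qquad \beta V^2=\kappa^2x^{3/2}.\tag{12}
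$$

Let $M=\lceil1/\kappa\sqrt x\rceil^{b-1}$, and take any resonant $\mathbf v_0$ with $V/2M\le|\mathbf v_0|\le V/M$. By Dirichlet's theorem on simultaneous approximation, it has a multiple $\mathbf v=l\mathbf v_0$, with $1\le l\le M$, such that

$$
\mathbf v\cdot(\boldsymbol\theta_\alpha-\boldsymbol\theta_1)=O(\kappa\sqrt x)\pmod{2\pi}\quad\text{for all }\alpha.\tag{13}
$$

We select one such $\mathbf v$ for each $\mathbf v_0$ and put $\vartheta_{\mathbf v}=\vartheta_{\mathbf v_0}$. A pair $(\mathbf n,\mathbf n+\mathbf v)$ is *admissible* if its midpoint $\mathbf I+\mathbf v/2$ has $|\vartheta-\vartheta_{\mathbf v}|\le\beta$ and $1.1K\le h\le1.9K$.

Expansion about the midpoint has a remainder $O(V^3/K^2)$, which is much smaller than $\kappa E$. So $k_{\mathbf n+\mathbf v}-k_{\mathbf n}=O(\kappa E)$. On the contact, the same expansion gives

$$
S_\alpha(\mathbf I+\mathbf v,\mathbf r)-S_\alpha(\mathbf I,\mathbf r)=\mathbf v\cdot\boldsymbol\theta_\alpha+O(VW+V\beta)=\mathbf v\cdot\boldsymbol\theta_1+O(\kappa\sqrt x)\pmod{2\pi}.
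$$

The combination $u=(\psi_{\mathbf n}-e^{-i\mathbf v\cdot\boldsymbol\theta_1}\psi_{\mathbf n+\mathbf v})/\sqrt2$ therefore has $\|Bu\|^2=O(\kappa^2E)$. It is dark whenever $|k_{\mathbf n}-k_{\rm F}|\le\kappa E$. Since $K\beta\gg1$, admissible pairs can be counted by area, and their number is

$$
\mathcal N_1\simeq(V/M)^2K^2\beta\simeq K^2x^{b+1/2}.\tag{14}
$$

We also need the number $\mathcal N_2$ of couples of admissible pairs that share a level. Let $\mathbf v$ now range over the selected vectors and their negatives, and write $\mathbf v=2\lambda_{\mathbf v}\boldsymbol\gamma'(\vartheta_{\mathbf v})$, with $\vartheta_{-\mathbf v}=\vartheta_{\mathbf v}$. Suppose that $\mathbf I=h\boldsymbol\gamma(\vartheta)$ and $\mathbf I+\mathbf v$ form an admissible pair. Expanding the angle of their midpoint and using Eq. (12), we get

$$
|\vartheta-\vartheta_{\mathbf v}+\lambda_{\mathbf v}/h|\le C\beta.\tag{15}
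$$

With a larger $C$ this holds throughout the unit square around $\mathbf I$. The number of lattice points is thus again bounded by an area.

Suppose that Eq. (15) holds for both $\mathbf v$ and $\mathbf w$. The cases $\mathbf w=\pm\mathbf v$ contribute $O(\mathcal N_1)$. Otherwise $\varphi=|\vartheta_{\mathbf v}-\vartheta_{\mathbf w}|\ge c/V^2\gg\beta$, and subtraction gives

$$
(\lambda_{\mathbf v}-\lambda_{\mathbf w})/h=\vartheta_{\mathbf v}-\vartheta_{\mathbf w}+O(\beta).
$$

This has three consequences. First, $h$ is confined to an interval of length $O(K\beta/\varphi)$, so the area is $O(K^2\beta^2/\varphi)$. Second, $\varphi=O(V/K)$. Third, the difference $\mathbf d=\mathbf v-\mathbf w$ has length $O(K\varphi)$. In addition, $0<|\det(\mathbf d,\mathbf v)|\le CV^2\varphi$.

Write $\mathbf d$ as $q$ times a primitive vector. For given $\mathbf d$, the determinant condition confines $\mathbf v$ to $O(V^2\varphi/q)$ lattice lines parallel to $\mathbf d$. Each line has $O(qV/|\mathbf d|)$ points with $|\mathbf v|\le V$. Summing over $\mathbf d$, we find $O(KV^3\varphi^2)$ couples $(\mathbf v,\mathbf w)$ with separation between $\varphi$ and $2\varphi$. We multiply by the area and sum over dyadic $\varphi\le CV/K$, with the result

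$$
\mathcal N_2\le C(\mathcal N_1+K^2\beta^2V^4)\le C(\mathcal N_1+K^2x^3).\tag{16}
$$

Each pair is used for a fraction $\simeq E/K$ of the Fermi wave numbers, and pairs with no common level are orthogonal. Eqs. (8), (14), and (16) give

$$
\langle\nu\rangle\ge c\,\frac EK\,\frac{\mathcal N_1^2}{\mathcal N_2}\ge c'Nx\min(x^{b+1/2},x^{2b-2}),
$$

which is Eq. (1).

The exact exponent requires statistical information on the levels. For $E_{\rm T}\ll E_W$ the natural assumption is that of Berry and Tabor [2], that they are independent. (Poisson levels coupled to a single channel were studied in Refs. [18,19].) Along the contact an eigenfunction is a running wave $e^{iqy}$, as in a disc ($b=1$), or a standing wave $\cos(qy+\phi)$, as in a rectangle ($b=2$). We measure $q$ in units of $2\pi/W$ and drop the rapidly oscillating term in the overlap of two standing waves. This leads to

$$
H_{jk}=\varepsilon_j\delta_{jk}-i\,e_j\cdot e_k\,{\rm sinc}(q_j-q_k),\qquad {\rm sinc}\,q=\frac{\sin\pi q}{\pi q}.\tag{17}
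$$

The points $(\varepsilon_j,q_j)$ form a Poisson process of unit density in $[-D,D]\times[0,N]$, with $D,N\ge1$. For $b=1$ we set $e_j=1$. For $b=2$ the $e_j$ are independent, uniformly distributed unit vectors in the plane. Like the Gaussian ensemble, Eq. (17) is a model. What follows is rigorous for that model, and uniform in $N$ and in the band width $D$. The level spacing is $1/N$, so $E_{\rm T}$ is of order unity, and we now write $E=x=s^2$. Another fixed strength of the coupling would change only the constants.

The operator $B$ is realized by $B|j\rangle=e_j\,{\rm sinc}(q-q_j)$. It maps into the space of square-integrable $b$-component functions $f(q)$ whose Fourier transform is supported in $[-\pi,\pi]$. Then $(B^\dagger f)_j=e_j\cdot f(q_j)$. We fix a real, rapidly decaying scalar function $\chi$ of this type, with $\chi(0)=1$. A level is called *near* if $|\varepsilon|\le1$ and *far* otherwise. We use repeatedly that, given finitely many points of a Poisson process, the others again form that process (Mecke's formula [20]).

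For the lower bound in Eq. (3), consider pairs of levels $1,2$ with

$$
0<q_2-q_1\le s,\qquad|e_1-e_2|\le s,\qquad|\varepsilon_1|\le s,\qquad|\varepsilon_1+\varepsilon_2|\le x.
$$

Their mean number is $\simeq Ns^{b+3}$. The two energies may differ by $\sqrt x$, rather than $x$, because we now make use of $f$ in Eq. (7). With $\chi_k=e_k\cdot e_1\,\chi(q_k-q_1)$, choose

$$
f=\varepsilon_1e_1\chi(q-q_1),\qquad u=|1\rangle-|2\rangle+\varepsilon_1y,\qquad y=\sum_{k\ne1,2}\frac{\chi_k}{\varepsilon_k}|k\rangle.
$$

The only nonzero component of $H_0u-B^\dagger f$ is $-\varepsilon_2-\varepsilon_1\chi_2=O(x)$.

With probability at least $\frac12$ we have $\|y\|+\|By\|\le Y$, for a fixed constant $Y$. Indeed, the near levels contribute at most $2\sum|\chi_k/\varepsilon_k|$, and the square root of this sum has a bounded mean. The far levels contribute a bounded second moment, since their sum has zero mean by the symmetry $\varepsilon\to-\varepsilon$.

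Keep only pairs with this property. Then $\|Bu\|$, $\|f\|$, and $\|\varepsilon_1y\|$ are $O(s)$. By Eq. (7), $(|1\rangle-|2\rangle)/\sqrt2$ is dark at energy $C_1x$, for a large constant $C_1$. Two such pairs cannot share a level, because the third level would give $\|y\|\ge1/4s>Y$. The dark vectors are therefore orthonormal, and $\langle\nu(C_1x)\rangle\ge cNs^{b+3}$, as claimed.

For the upper bound we classify each level as good or bad, without looking at its own energy. We then show that low-lying states must live on the bad levels. Let $R=x^{-\epsilon}$, with $\epsilon$ small and $x$ small depending on $\epsilon$. Divide the $q$-axis into unit cells $\ell$. Given a level $j$ in cell $\ell_j$, form from the *other* levels in cell $\ell$ the quantity

$$
T_\ell=\sum_{\rm near}1+\sum_{\rm far}\varepsilon_k^{-2}+\sup_q\Big\|\sum_{{\rm far},\;q_k\le q}\frac{e_ke_k^{\rm T}}{\varepsilon_k}\Big\|.
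$$

All moments of $T_\ell$ are bounded uniformly in $D$ and $N$. (The last sum is a martingale in $q$ with independent increments, bounded jumps, and bounded variance.) Call $j$ *regular* if $T_\ell\le R+|\ell-\ell_j|$ for all $\ell$. This fails with a probability smaller than any power of $x$.

The *neighbors* of $j$ are the other near levels with $|q_k-q_j|\le R$, labeled $1,2,\ldots$ in order of increasing $|\varepsilon_k|$. For any level put $\omega_k=\min(1,s/|\varepsilon_k|)$, and set $\omega_k=0$ for a missing neighbor. Define three test functions,

$$
\Phi_0=e_j\chi(q-q_j),\qquad
\Phi_1=(q-q_1)\Phi_0\ \text{ or }\ e_1^\perp\chi(q-q_j),\qquad
\Phi_2=(q-q_2)\Phi_1,
$$

and let $t_n=|\Phi_n(q_j)\cdot e_j|$. The second option for $\Phi_1$ exists only for $b=2$, and we take whichever makes $t_1$ larger.

By construction $\Phi_n(q_k)\cdot e_k=0$ for the first $n$ neighbors. Also $t_0=1$ and $t_2=t_1|q_j-q_2|$. The set of $(q_1,e_1)$ with $t_1\le t$ has measure $O(t^b)$. We call $j$ *good* if it is regular and

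$$
t_n\ge R^4(s+\omega_{n+1})\tag{18}
$$

for at least one $n\le2$ for which $\Phi_n$ is defined. All other levels are *bad*.

Let $Hu=\sigma z$, with unit vectors $u,z$ and $0\le\sigma\le x$, and put $f=Bu$. Then

$$
\|f\|^2=-{\rm Im}\langle u|Hu\rangle\le x,\qquad \varepsilon_ku_k=ie_k\cdot f(q_k)+\sigma z_k.\tag{19}
$$

Introduce the local weights

$$
m_\ell^2=x^{-1}\sup_{q\in\ell}\big(|f|^2+|f'|^2\big)+\sum_{k\in\ell}\big(|u_k|^2+|z_k|^2\big),\qquad
\bar m_j=\sum_\ell\frac{m_\ell}{(1+|\ell-\ell_j|)^2}.
$$

Since $f$ is band limited, $\sum_\ell m_\ell^2\le C$. Eq. (19) gives $|u_k|\le2\omega_km_\ell$ for $k$ in cell $\ell$. In particular, the regular far levels carry a total weight $O(xR)$.

For a regular near level $j$ we use the identity

$$
\sum_ku_k\,\Phi_n(q_k)\cdot e_k=\int\Phi_n\cdot f\,dq.\tag{20}
$$

Here $|\Phi_n|+|\Phi_n'|$ is bounded by $R^2$ times a fixed, rapidly decaying function of $q-q_j$. The right-hand side is therefore $O(R^2s\bar m_j)$. The terms $k\ne j$ on the left are of four kinds:

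- The first $n$ neighbors contribute nothing.
- The remaining neighbors contribute $O(R^3\omega_{n+1}\bar m_j)$.
- The other near levels lie farther than $R$ from $q_j$, and contribute $O(s\bar m_j)$.
- For the far levels we substitute $u_k$ from Eq. (19). In each cell we sum the term with $f$ by parts, and apply Cauchy–Schwarz to the term with $z$. The bound on $T_\ell$ then gives $O(R^3s\bar m_j)$.

Hence $t_n|u_j|\le CR^3(s+\omega_{n+1})\bar m_j$, and a good near level has $|u_j|\le C\bar m_j/R$. A cell contains at most $R+1$ of these, so their total weight is $O(1/R)$. At least half of the weight of $u$ is thus on bad levels. Summing over the singular vectors with $\sigma\le x$, we obtain

$$
\nu(x)\le2\sum_{j\ \rm bad}P_{jj}.\tag{21}
$$

Next we average over $\varepsilon_j$, in the manner of Wegner [21]. Eliminate all levels except $j$ from $\mathcal H-ix$, written in off-diagonal form. What remains is a $2\times2$ matrix with off-diagonal elements $\varepsilon_j+\zeta$ and its complex conjugate. The two diagonal elements are equal, because $H^{\rm T}=H$, and we denote them by $-iZ$. Neither $\zeta$ nor $Z\ge x$ depends on $\varepsilon_j$. Inversion gives

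$$
P_{jj}\le2x^2\big[(H^\dagger H+x^2)^{-1}\big]_{jj}=\frac{2xZ}{Z^2+|\varepsilon_j+\zeta|^2},\qquad\int P_{jj}\,d\varepsilon_j\le2\pi x.
$$

Whether $j$ is bad does not depend on $\varepsilon_j$. So Eq. (21) implies $\langle\nu(x)\rangle\le4\pi xN\sup_{q_j,e_j}{\rm Prob}(j\text{ bad})$.

It remains to bound this probability for a regular level. We write $\lesssim$ for an inequality up to a fixed power of $R$, which also absorbs logarithms of $x$. Failure of Eq. (18) for $n=0$ requires a first neighbor with $|\varepsilon_1|\lesssim s$. Failure for $n=1$ then leaves two possibilities. One is $t_1\lesssim s$, and the mean number of such neighbors is $\lesssim s^{b+1}$. The other is $t_1>s$, together with a second neighbor with $|\varepsilon_2|\lesssim s/t_1$. For given $t_1$, the mean number of such second neighbors is $\lesssim s/t_1$.

For $b=2$ we also use the failure for $n=2$. It requires either $|q_j-q_2|\lesssim s/t_1$, or a third neighbor with $|\varepsilon_3|\lesssim s/(t_1|q_j-q_2|)$. After integration over $q_2$, either alternative costs a further factor $\lesssim s/t_1$. Summing over dyadic values $t$ of $t_1$ between $s$ and $R$, we find for both values of $b$

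$$
{\rm Prob}(j\text{ bad})\lesssim s^{b+1}+\sum_t s\,t^b\,(s/t)^b\lesssim s^{b+1}.
$$

Thus $\langle\nu(x)\rangle\lesssim Nx^{(b+3)/2}$. Since $\epsilon$ is arbitrary, this completes the proof of Eq. (3).

In conclusion, the absence of a gap in an integrable billiard with a small contact follows from torus quantization alone. For $W/L=(k_{\rm F}L)^{-a}$ with $0<a<\frac12$, the dwell time is much longer than the Ehrenfest time. Random-matrix theory then gives a chaotic billiard its gap at the Thouless energy, while Eq. (1) excludes such a gap in an integrable one. For $a>\frac13$ the entire range below $E_{\rm T}$ lies under $E_W$, where diffraction matters, and pairs of levels take over the role of long trajectories. In the Poisson ensemble the exponent is set by the number of waves at the contact, and for standing waves it differs from the Bohr–Sommerfeld value.

Our statements concern the integrated density of states, and the exponent in Eq. (1) is probably not optimal. The Poisson ensemble omits tori that graze the wall, which couple more weakly and can add low-lying levels in an actual rectangle. For $N^2\lesssim k_{\rm F}L$ we have established the absence of a gap only in that ensemble, and a proof for an individual billiard remains open.
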